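\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Prym}{\mathrm{Prym}_3}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Teichm\"uller curves in Prym loci]
{A short proof of non-existence for \\ Teichm\"uller curves in two Prym loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Prym loci Prym(2,2) and Prym(2,1,1) in genus three contain no primitive
Teichm\"uller curve. This is known from computer-assisted work of
Lanneau--M\"oller and Boulanger--Freedman. We give a proof by hand that uses
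a single cusp. Expanded to first order at this cusp, the torsion condition
forces all cylinders to have the same modulus. What remains is one relation
in roots of unity, common to both loci, and a $2$-adic argument shows that
it has no solution.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A flat surface $(X,\omega)$ is a \emph{Veech surface} if the derivatives of
its affine diffeomorphisms form a lattice in $\SL_2(\RR)$. Its
$\SL_2(\RR)$-orbit then projects to an algebraic curve in the moduli space
$\mathcal M_g$, a \emph{Teichm\"uller curve}. The surface and the curve are
\emph{primitive} if $(X,\omega)$ is not a translation cover of a Veech
surface of smaller genus.

In each genus only finitely many Teichm\"uller curves have a trace field of
degree greater than two (\cite{EFW18}). Quadratic trace fields behave
differently: McMullen found infinitely many primitive examples among Prym
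forms with a single zero (\cite{McM06a}). If there are several zeros, the
torsion condition of M\"oller (\cite{Mo06}) is a strong obstruction. It
underlies the classification in $\Omega\mathcal M_2(1,1)$ (\cite{McM06b})
and that of the algebraically primitive curves in
$\Omega\mathcal M_g(g-1,g-1)^{\rm hyp}$ (\cite{Win22} for $g=3$,
\cite{Lee26} in general).

Lanneau and M\"oller applied this condition to two Prym loci in genus three
(\cite{LM17}). They proved that $\Prym(2,2)$ contains at most $92$ primitive
Teichm\"uller curves, with trace field $\QQ(\sqrt2)$, $\QQ(\sqrt3)$ or
$\QQ(\sqrt{33})$, and that $\Prym(2,1,1)$ contains none. Their argument
bounds the orders of certain roots of unity, finds these roots by computer,
and then enumerates intersection matrices, separatrix diagrams and
square-tiled surfaces. Boulanger and Freedman eliminated the $92$ candidates
by a further computer calculation (\cite{BF24}).

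The aim of this paper is to prove all these results without any enumeration.

\begin{Thm}\label{thm:22}
There is no primitive Teichm\"uller curve in $\Prym(2,2)$.
\end{Thm}

The same argument applies when one of the double zeros is split.

\begin{Thm}\label{thm:211}
There is no primitive Teichm\"uller curve in $\Prym(2,1,1)$.
\end{Thm}

Here is an outline. As in \cite{LM17}, we degenerate to a rational curve with
three nodes, whose positions the torsion condition constrains in terms of
roots of unity. The new step is to use the condition on the nearby smooth
curves as well. It says that a certain integral stays constant along the
degeneration. A cylinder of modulus $m$ perturbs this integral by a term of
order $e^{-2\pi m}$, so the terms coming from the cylinders of smallest
modulus must cancel. On a primitive surface this can happen only if all three
moduli are equal, and then a ratio of widths has norm $-2$. This information
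is enough to dispose of the roots of unity by a $2$-adic valuation.

The choice of the cusp and the passage to roots of unity are taken from
\cite{LM17}, where they are modelled on \cite{McM06b}. The first-order term
is an instance of the classical plumbing formulas (\cite{Fay73},
\cite{Yam80}, see also \cite{HN17}). Equal moduli also occur in \cite{Lee26},
where they are obtained in another way, from the Harder--Narasimhan
filtration. We reprove what we need from these sources. The results used
without proof are the Veech dichotomy, the theorem of Gutkin and Judge on
torus covers, and the torsion condition. The locus $\Prym(1,1,1,1)$ is not
treated here.

\section{Prym loci and eigenforms}

\subsection{Prym loci}

The locus $\Prym(\kappa)$ consists of the flat surfaces $(X,\omega)$ of genus
three, with zeros of type $\kappa$, that admit a holomorphic involution
$\rho$ such that $X/\rho$ has genus one and $\rho^*\omega=-\omega$. The
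involution has four fixed points, and $\omega$ has even order at each of them.

We use three standard properties of a Veech surface.
\begin{itemize}
\item The direction of any saddle connection decomposes the surface into
cylinders (\cite{Vee89}).
\item If all affine diffeomorphisms have rational trace, the surface covers
a torus (\cite{GJ00}), so it is not primitive.
\item If a non-trivial automorphism preserves $\omega$, the surface is not
primitive. Indeed, the affine group acts on the quotient by the finite group
of all such automorphisms.
\end{itemize}

\begin{Lemma}\label{le:hyp}
If $(X,\omega)\in\Prym(2,2)$ is a primitive Veech surface, then $\rho$
exchanges the two zeros.
\end{Lemma}

\begin{proof}
Suppose that both are fixed. Then $\omega^2$ descends to a quadratic
differential $f\,du^2$ on the torus $X/\rho$ with two simple zeros and two
simple poles. The function $f$ has degree two, so it is invariant under an
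involution $u\mapsto c-u$. This involution preserves $f\,du^2$. It therefore
lifts to a non-trivial automorphism of the canonical double cover $X$ that
preserves $\omega$, contradicting primitivity.
\end{proof}

\emph{From now on we suppose that $(X,\omega)$ is a primitive Veech surface
in $\Prym(2,2)$ or $\Prym(2,1,1)$.} In both cases $\rho$ exchanges two zeros
$z_1$ and $z_2$. We choose a fixed point $z_0$ of $\rho$, taking the double
zero in the case $\Prym(2,1,1)$.

\subsection{Real multiplication and the torsion condition}

Let $V=H_1(X,\QQ)^-$ be the $\rho$-anti-invariant homology, a symplectic
space of dimension four. Choose an affine diffeomorphism $\phi$ with
irrational trace $\mu$. Its commutator with $\rho$ has trivial derivative and
is hence the identity. Thus $T=\phi_*+\phi_*^{-1}$ is a self-adjoint
endomorphism of $V$, and
\[
\int_{Tc}\omega=\mu\int_c\omega\qquad(c\in V).
\]
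The eigenspace of $T^*$ for $\mu$ contains the plane
$S=\langle\re\omega,\im\omega\rangle$, and the eigenspaces for the conjugates
of $\mu$ have the same dimension. Consequently $K=\QQ(\mu)$ is a real
quadratic field, $T$ makes $V$ a two-dimensional $K$-vector space, and
$H^1(X,\RR)^-$ is the sum of $S$ and its Galois conjugate. We write $\sigma$
for the conjugation of $K$.

\begin{Thm}[{\cite[Theorem~3.3]{Mo06}}]\label{thm:torsion}
For any Veech surface, let $A$ be the quotient of the Jacobian whose first
cohomology is the sum of $\langle\re\omega,\im\omega\rangle$ and its Galois
conjugates. Then the difference of two zeros of $\omega$ is a torsion point
of $A$.
\end{Thm}

In our situation this means that for every path $\delta$ from $z_2$ to $z_1$
there is a class $c\in V$ such that
\begin{equation}\label{eq:torsion}
\int_\delta\eta=\int_c\eta\quad
\text{for all holomorphic forms $\eta$ with $\rho^*\eta=-\eta$.}
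\end{equation}

Suppose now that the horizontal direction decomposes $X$ into cylinders $C_i$
with core curves $\gamma_i$, widths $w_i=\int_{\gamma_i}\omega>0$, heights
$h_i$ and moduli $m_i=h_i/w_i$. Let $\Lambda\subset V$ be the span of the
classes $\gamma_i-\rho_*\gamma_i$. There is one such class for each
$\rho$-orbit of cylinders. The following lemma is well known. Its last
assertion is the flux condition of \cite[Theorem~4.5]{McM03}.

\begin{Lemma}\label{le:flux}
The space $\Lambda$ has dimension two and consists of all $c\in V$ with
$\int_c\omega\in\RR$. Integration of $\omega$ maps it bijectively onto
$Kw_1$, and
\[
\sum_i m_i\,N^K_\QQ(w_i/w_1)=0.
\]
\end{Lemma}

\begin{proof}
The vector $e=\sum h_i\gamma_i=\frac12\sum h_i(\gamma_i-\rho_*\gamma_i)$ lies
in $\Lambda\otimes\RR$ and is Poincar\'e dual to $\pm\im\omega$. Hence
$Te=\mu e$. As $\mu$ is irrational, $e$ is not proportional to a rational
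vector, so $\dim\Lambda\geq2$. The classes with real period form a proper
$K$-subspace of $V$ that contains $\Lambda$. This subspace is therefore a
$K$-line and equal to $\Lambda$. The period map is $K$-linear, so it
identifies $\Lambda$ with $Kw_1$. Finally, the functional
$c\mapsto(w_1^{-1}\int_c\omega)^\sigma$ on $\Lambda$ is an eigenvector of
$T^*$ for $\mu^\sigma\neq\mu$. Its $\RR$-linear extension thus vanishes on
$e$, that is, $\sum h_i(w_i/w_1)^\sigma=0$.
\end{proof}

\section{Suitable degenerations}

\subsection{A suitable direction}

A shortest path from $z_0$ to $\{z_1,z_2\}$ is a straight segment. We rotate
the surface so that it is horizontal. Together with its image under $\rho$ it
forms a horizontal path $\delta$ from $z_2$ to $z_1$, made of one or two
saddle connections. In particular the horizontal direction is periodic. Let
$\Gamma$ be the union of the horizontal saddle connections. It is connected,
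because $\delta$ passes through all the zeros.

\begin{Lemma}\label{le:three}
There are exactly three horizontal cylinders. One of them, $C_2$, is
invariant under $\rho$, and the other two, $C_1$ and $C_3$, are exchanged.
\end{Lemma}

\begin{proof}
The complement of the core curves retracts onto $\Gamma$ and is connected, so
there are at most three cylinders. An invariant cylinder has two fixed points
of $\rho$ in its interior. Since $z_0\in\Gamma$, at most one cylinder is
invariant. By Lemma~\ref{le:flux} there are at least two orbits of cylinders.
\end{proof}

It follows from Lemma~\ref{le:flux} that $w_2/w_1\in K\setminus\QQ$ and that
\begin{equation}\label{eq:norm}
N^K_\QQ(w_2/w_1)=-2m_1/m_2 .
\end{equation}

\subsection{Stable forms}

Let $X_t$ be obtained from $X$ by stretching vertically by a factor $t\geq1$.
To describe the limit, replace each cylinder by two half-infinite cylinders
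attached to $\Gamma$ and add a point at each of the six ends. The result is a
sphere $Y$, on which $\rho$ acts and $\omega$ becomes a meromorphic form
$\omega_\infty$. We call the added points the \emph{ends}, and we write $p'$
for the end that comes from the same cylinder as $p$. We identify $Y$ with
$\PP^1$ by the coordinate $z$ for which
\[
z_1=0,\qquad z_2=\infty,\qquad z_0=1.
\]
Then $\rho(z)=1/z$. We put $\xi=dz/z$.

The flat structure provides a coordinate $\zeta_p$ that maps the
half-infinite cylinder at $p$ onto the punctured unit disc. If $p,p'$ are the
ends of $C_i$ and these coordinates are suitably rotated, then $X_t$ is
recovered by gluing the annuli $q_i<|\zeta_p|<1$ and $q_i<|\zeta_{p'}|<1$
according to
\begin{equation}\label{eq:plumb}
\zeta_p\,\zeta_{p'}=q_i,\qquad q_i=e^{-2\pi tm_i}.
\end{equation}
In particular every compact subset of the complement of the ends embeds
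holomorphically in $X_t$ for large $t$.

A \emph{stable form} is a meromorphic form $\alpha$ on $Y$ whose poles are
simple, lie at the ends, and have opposite residues at $p$ and $p'$. The
curves $\gamma_1,\gamma_2,\gamma_3$ are half of a symplectic basis. So there
is a unique holomorphic form $\alpha_t$ on $X_t$ with the same periods as
$\alpha$ along these curves. If $\alpha$ is anti-invariant under $\rho$, then
so is $\alpha_t$.

\begin{Lemma}\label{le:conv}
As $t\to\infty$, the forms $\alpha_t$ converge to $\alpha$ locally uniformly
away from the ends.
\end{Lemma}

\begin{proof}
Near an end $p$ of $C_i$ write $\alpha=a\,d\zeta_p/\zeta_p+dF$ with $F(p)=0$.
Replace $F$ by $\chi(|\zeta_p|/\sqrt{q_i})\,F$, where $\chi$ is a fixed smooth
function equal to $0$ near $[0,1]$ and to $1$ on $[2,\infty)$. The modified
forms match along the core curves and define a closed form $\beta_t$ on
$X_t$. Its $(0,1)$-part has $L^2$-norm $O(\max_i\sqrt{q_i})$. The closed form
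$\alpha_t-\beta_t$ has no periods along the $\gamma_i$, so by the bilinear
relations its $(1,0)$-part and its $(0,1)$-part have equal norms. Hence
$\|\alpha_t-\beta_t\|\to0$. On a given compact set we have $\beta_t=\alpha$
for large $t$, and $L^2$-convergence of holomorphic forms is locally uniform.
\end{proof}

\subsection{The torsion condition to first order}

We first record what Theorem~\ref{thm:torsion} says about the family $X_t$.

\begin{Lemma}\label{le:const}
Let $\alpha$ be an anti-invariant stable form. Then
$\int_\delta\alpha_t=\int_\delta\alpha$ for all $t$, and this number is a
rational combination of the periods $\int_{\gamma_i}\alpha$.
\end{Lemma}

\begin{proof}
Each $X_t$ is a Veech surface, with the form
$\re\omega+\sqrt{-1}\,t\im\omega$. Let $c_t\in V$ be a class satisfying
\eqref{eq:torsion} on $X_t$. Since $\delta$ is horizontal, applying
\eqref{eq:torsion} to this form gives
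$\int_{c_t}\omega=\int_\delta\omega\in\RR$. By Lemma~\ref{le:flux}, the class
$c_t$ lies in $\Lambda$ and does not depend on $t$. Hence
$\int_\delta\alpha_t$ is a fixed rational combination of the constants
$\int_{\gamma_i}\alpha_t=\int_{\gamma_i}\alpha$. Now use Lemma~\ref{le:conv}.
\end{proof}

The next proposition is the main step.

\begin{Prop}\label{prop:first}
Suppose that $m_i<m_j$, where $\{i,j\}=\{1,2\}$. Let $\alpha$ be an
anti-invariant stable form that is holomorphic at the two ends $p,p'$ of
$C_i$. Then the function $g=\alpha/\xi$ satisfies $g(p)+g(p')=0$.
\end{Prop}

\begin{proof}
Remove from $Y$ the discs $|\zeta_e|<1/2$ around the six ends $e$. On the
remaining sphere with holes, $\alpha_t-\alpha$ is holomorphic and has no
periods, so it equals $dG_t$ for a holomorphic function $G_t$. By
Lemma~\ref{le:const} we have $G_t(0)=G_t(\infty)$. The residue theorem for
$G_t\,\xi$ therefore gives
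\[
\sum_e I_e=0,\qquad\text{where}\quad
I_e=\frac1{2\pi\sqrt{-1}}\oint_{|\zeta_e|=1/2}G_t\,\xi .
\]
Adding a constant to $G_t$ does not change $I_e$, and both $dG_t$ and $\xi$
are anti-invariant. Hence $I_{\rho(e)}=I_e$.

Let $e$ be an end of $C_k$. On the annulus $q_k<|\zeta_e|<1$ expand
\[
\alpha_t=\sum_{n\in\ZZ}a_{e,n}(t)\,\zeta_e^n\,\frac{d\zeta_e}{\zeta_e},
\qquad
\xi=\sum_{n\geq1}b_{e,n}\,\zeta_e^n\,\frac{d\zeta_e}{\zeta_e}.
\]
The gluing \eqref{eq:plumb} implies $a_{e,-n}(t)=-q_k^n\,a_{e',n}(t)$. The
corresponding expansion of $\alpha$ has no terms with $n<0$. So for $n\geq1$
the coefficient of $\zeta_e^{-n}$ in $G_t$ is $q_k^n\,a_{e',n}(t)/n$, and
\[
I_e=\sum_{n\geq1}\frac{q_k^n}{n}\,a_{e',n}(t)\,b_{e,n}.
\]
By Lemma~\ref{le:conv} and Cauchy's estimate, $a_{e',n}(t)$ and $b_{e,n}$ are
$O(2^n)$, uniformly for large $t$. Moreover $a_{e',1}(t)$ tends to the
corresponding coefficient $a_{e',1}$ of $\alpha$. Thus
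\[
I_e=q_k\bigl(a_{e',1}\,b_{e,1}+o(1)\bigr).
\]
Since $q_j=o(q_i)$, the relations $\sum I_e=0$ and $I_{\rho(e)}=I_e$ yield
\[
a_{p',1}\,b_{p,1}+a_{p,1}\,b_{p',1}=0 .
\]
As $\alpha$ is holomorphic at $p$ and $p'$, we have $a_{p,1}=g(p)\,b_{p,1}$
and $a_{p',1}=g(p')\,b_{p',1}$. Finally $b_{p,1}b_{p',1}\neq0$, because $\xi$
has no zeros.
\end{proof}

\subsection{The equations at the cusp}

From here on $i$ denotes $\sqrt{-1}$. Let $x,y$ be the ends of $C_1$. Those
of $C_3$ are then $1/x,1/y$, and those of $C_2$ have the form $u,1/u$. The
anti-invariant stable forms are spanned by
\[
\alpha_1=d\log\frac{(z-x)(z-1/y)}{(z-y)(z-1/x)},\qquad
\alpha_2=d\log\frac{z-u}{z-1/u}.
\]
Comparing residues, we see that $\omega_\infty$ is a multiple of
$\alpha_1-r\alpha_2$, where $r=\pm w_2/w_1$.

The integrals of $\alpha_1$ and $\alpha_2$ along $\delta$ are logarithms of
$x^2/y^2$ and $u^2$. By Lemma~\ref{le:const} these two numbers are roots of
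unity. So we can write
\[
u=e^{i\theta},\quad x=\lambda e^{i\psi},\quad y=\lambda e^{-i\psi},
\qquad\theta,\psi\in\QQ\pi,\quad\lambda\in\CC^*.
\]
Put $s=\lambda+1/\lambda$. Since $u\neq1/u$, $x\neq y$ and $x\neq1/y$, we have
\begin{equation}\label{eq:nondeg}
\sin\theta\neq0,\qquad\sin\psi\neq0,\qquad s^2\neq4 .
\end{equation}
Let $W=z+1/z$. From the identity
$d\log\frac{z-a}{z-1/a}=\frac{a-1/a}{W-W(a)}\,\xi$ we obtain
\begin{equation}\label{eq:forms}
\frac{\alpha_1}{\xi}
=\frac{2i\sin\psi\,(sW-4\cos\psi)}{W^2-2sW\cos\psi+s^2-4\sin^2\psi},
\qquad
\frac{\alpha_2}{\xi}=\frac{2i\sin\theta}{W-2\cos\theta}.
\end{equation}
The form $\omega_\infty$ vanishes at $z=0$. So the coefficient of $1/W$ in
the expansion of $(\alpha_1-r\alpha_2)/\xi$ at $W=\infty$ is zero, that is,
\begin{equation}\label{eq:rs}
r\sin\theta=s\sin\psi .
\end{equation}
In particular $s\neq0$.

\begin{Prop}\label{prop:alt}
At least one of the following holds:
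\[
\text{\rm(a)}\ \ s\cos\theta=2\cos\psi,\qquad
\text{\rm(b)}\ \ s\cos\psi=2\cos\theta,\qquad
\text{\rm(c)}\ \ rr^\sigma=-2 .
\]
\end{Prop}

\begin{proof}
If $m_2<m_1$, apply Proposition~\ref{prop:first} to $\alpha_1$. Since
$W(u)=W(1/u)=2\cos\theta$, the function $\alpha_1/\xi$ vanishes at
$W=2\cos\theta$, which is (a). If $m_1<m_2$, apply it to $\alpha_2$. This
gives $W(x)+W(y)=4\cos\theta$, and the left side equals $2s\cos\psi$, so (b)
holds. If $m_1=m_2$, then \eqref{eq:norm} gives (c).
\end{proof}

\section{A relation in roots of unity}

In both loci, alternative (c) will be excluded by the following statement.

\begin{Thm}\label{thm:relation}
There is no quadratic irrational number $r$ with $rr^\sigma=-2$ such that
\begin{equation}\label{eq:relation}
r\,\frac{\sin\theta}{\sin\psi}+r^\sigma\,\frac{\sin\psi}{\sin\theta}
=\frac{\cos\theta}{\cos\psi}
\end{equation}
for some $\theta,\psi\in\QQ\pi$ with $\sin\theta\,\sin\psi\,\cos\psi\neq0$.
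\end{Thm}

Throughout this section $v$ is a valuation on $\overline\QQ$ with $v(2)=1$.
Recall that a root of unity $\zeta\neq1$ has $v(1-\zeta)=2^{1-k}$ if its order
is $2^k$, and $v(1-\zeta)=0$ if its order is not a power of two. Hence, for
$a\in\QQ\pi$ with $\sin a\neq0$, the number
\[
v(2\sin a)=v(1-e^{2ia})\in\{0,1,\tfrac12,\tfrac14,\dots\}
\]
does not depend on the choice of $v$. If also $\cos a\neq0$, then
$v(2\cos a)=v(2\sin a)\leq\frac12$.

\begin{Lemma}\label{le:sines}
Let $a,b\in\QQ\pi$ with $\sin a\neq0$. If $v(\sin b/\sin a-1)\geq1$, then
$\sin b=\pm\sin a$.
\end{Lemma}

\begin{proof}
Put $A=(b+a)/2$ and $B=(b-a)/2$. Then $\sin b-\sin a=2\cos A\sin B$ and
$\sin b+\sin a=2\sin A\cos B$. Suppose that neither is zero. The hypothesis
reads
\[
v(2\cos A)+v(2\sin B)\geq1+v(2\sin a),
\]
and both terms on the left are at most $\frac12$. So both equal $\frac12$,
and $v(2\sin a)=0$. But then $e^{2iA},e^{2iB}\in\{\pm i\}$, so
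$e^{2ia}=\pm1$. This is incompatible with $v(2\sin a)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relation}]
Suppose that there is a solution, and let $K=\QQ(r)$. We have
$v(r)+v(r^\sigma)=1$, and $v(r^\sigma)$ is the value of $r$ under another such
valuation. If $\cos\theta=0$, then $r^2=2\sin^2\psi$. This gives
$2v(r)=2v(2\sin\psi)-1\leq0$ for every $v$, which is impossible. So
$\cos\theta\neq0$, and \eqref{eq:relation} becomes
\begin{equation}\label{eq:PQ}
rP+r^\sigma Q=1,\qquad\text{where}\quad
P=\frac{\tan\theta}{\tan\psi},\quad Q=\frac{\sin2\psi}{\sin2\theta}.
\end{equation}
This equation is preserved if we change the signs of $r$ and of one of the
two angles. From $2/\sin2\psi=\tan\psi+\cot\psi$ we get the identity
\begin{equation}\label{eq:identity}
Q^{-1}=P\cos^2\theta+P^{-1}\sin^2\theta .
\end{equation}

We have $v(P)=0$ and $v(Q)\geq-1$. If $v(r)<0$, then $v(rP)<0<v(r^\sigma Q)$,
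contradicting \eqref{eq:PQ}. Hence $v(r)\geq0$ for every $v$. As
$v(K^*)\subset\frac12\ZZ$, we can choose $v$ such that $(v(r),v(r^\sigma))$
is $(1,0)$ or $(\frac12,\frac12)$. In both cases \eqref{eq:PQ} shows that
$v(r^\sigma Q)=0$.

\medskip\noindent
\textbf{Case $(1,0)$.} The prime $2$ splits in $K$, so the completion of $K$
is $\QQ_2$ and $v(r^\sigma-1)\geq1$. Together with \eqref{eq:PQ} this gives
$v(Q-1)\geq1$. By Lemma~\ref{le:sines} we have $Q=\pm1$, and after a change of
signs $Q=1$. Then $P\in K$ by \eqref{eq:PQ}, and $P=1$ or $P=\tan^2\theta$ by
\eqref{eq:identity}. In the second case $\cos2\theta\in K$. A quadratic
irrational cosine of a rational angle generates $\QQ(\sqrt2)$, $\QQ(\sqrt3)$
or $\QQ(\sqrt5)$, and $2$ splits in none of these fields. So $P$ is rational
in either case. Now $(P-1)r=1-(r+r^\sigma)$ is rational, which forces $P=1$
and $r+r^\sigma=1$. But then $r\in\{2,-1\}$, a contradiction.

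\medskip\noindent
\textbf{Case $(\frac12,\frac12)$.} Here $v(Q)=-\frac12$. So the pair
$(v(2\sin2\theta),v(2\sin2\psi))$ is either $(1,\frac12)$ or $(\frac12,0)$.

If it is $(1,\frac12)$, then $\tan\theta=\pm1$ and $\tan\psi=\pm1\pm\sqrt2$.
After Galois conjugation and changes of sign we may assume $\tan\theta=1$ and
$\tan\psi=\sqrt2-1$. Then \eqref{eq:PQ} reads $(1+\sqrt2)r^2-r-\sqrt2=0$. Its
roots are $1$ and $\sqrt2-2$, and neither has norm $-2$.

Suppose that it is $(\frac12,0)$. Then $\sin2\theta=\pm1/\sqrt2$,
$v(2\cos\theta)=\frac14$ and $v(2\sin\psi)=0$. Therefore
\[
P-1=2\cdot\frac{2\sin(\theta-\psi)}{(2\cos\theta)(2\sin\psi)}
\]
has valuation at least $\frac34$. This holds for every $v$, hence also for
all Galois conjugates of $P-1$. Let $\tau\in\mathrm{Gal}(\overline\QQ/K)$.
Subtracting \eqref{eq:PQ} from its image under $\tau$ gives
\[
\frac{Q^\tau}{Q}-1=\frac{r\,(P-P^\tau)}{r^\sigma Q},
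\qquad\text{so}\qquad v\Bigl(\frac{Q^\tau}{Q}-1\Bigr)\geq\frac54 .
\]
Since $\tau$ fixes $\sin2\theta$ up to sign, $Q^\tau/Q=\sin b/\sin2\psi$ for
some $b\in\QQ\pi$. Lemma~\ref{le:sines} gives $Q^\tau/Q=\pm1$, and the value
$-1$ is excluded by $v(-2)<\frac54$. Thus $Q\in K$, and $P\in K$ by
\eqref{eq:PQ}.

As $Q\neq\pm1$, the identity \eqref{eq:identity} shows first that
$P\neq P^{-1}$ and then that $\cos^2\theta\in K$. Hence $K=\QQ(\sqrt2)$. This
field contains $\tan\theta$, and so it contains $\tan\psi$. Consequently
$e^{2i\psi}$ lies in $\QQ(\sqrt2,i)$ and is an eighth root of unity. This
contradicts $v(2\sin2\psi)=0$.
\end{proof}

\section{Non-existence in $\Prym(2,1,1)$}

In this locus the remaining condition on $\omega_\infty$ is that it vanishes
at $z_0$.

\begin{proof}[Proof of Theorem~\ref{thm:211}]
At $z_0=1$ we have $W=2$, and the first denominator in \eqref{eq:forms}
equals $(s-2\cos\psi)^2$. So the vanishing of $\alpha_1-r\alpha_2$ at $z_0$
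means that
\[
\frac{4\sin\psi}{s-2\cos\psi}=\frac{r\sin\theta}{1-\cos\theta}.
\]
By \eqref{eq:rs} this is equivalent to
\begin{equation}\label{eq:211}
s^2-2s\cos\psi=4(1-\cos\theta).
\end{equation}
We go through the alternatives of Proposition~\ref{prop:alt}. In case (a),
equation \eqref{eq:211} becomes $(s^2-4)(1-\cos\theta)=0$. In case (b) it
becomes $s^2=4$. Both contradict \eqref{eq:nondeg}.

In case (c) put $\theta'=(\pi-\theta)/2$, so that
$\sin\theta=2\sin\theta'\cos\theta'\neq0$ and $1-\cos\theta=2\cos^2\theta'$.
Divide \eqref{eq:211} by $2s\cos\theta'$ and use \eqref{eq:rs} and
$r^\sigma=-2/r$. The result is
\[
r^\sigma\,\frac{\sin\psi}{\sin\theta'}+r\,\frac{\sin\theta'}{\sin\psi}
=\frac{\cos\psi}{\cos\theta'} .
\]
This contradicts Theorem~\ref{thm:relation} for the triple
$(r^\sigma,\psi,\theta')$.
\end{proof}

\section{Non-existence in $\Prym(2,2)$}

This locus does contain covers of Veech surfaces of genus two, so one
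solution of our equations has to be excluded by primitivity.

\begin{Lemma}\label{le:cover}
The numbers $\cos\theta$ and $\cos\psi$ are not both zero.
\end{Lemma}

\begin{proof}
Otherwise $1/u=-u$ and $y=-x$, so the involution $j(z)=-z$ of $Y$ exchanges
the two ends of every cylinder. By \eqref{eq:forms} we have
$j^*\omega_\infty=-\omega_\infty$. Hence $j$ is an isometry that preserves
$\Gamma$. For each pair of ends it satisfies
$\zeta_{p'}\circ j=\varepsilon\zeta_p$ and
$\zeta_p\circ j=\varepsilon^{-1}\zeta_{p'}$ with a constant $\varepsilon$ of
absolute value one. It is thus compatible with the gluing \eqref{eq:plumb}
and defines an automorphism of $X$ that fixes $z_1$ and changes the sign of
$\omega$. Then $j\circ\rho$ preserves $\omega$ and sends $z_1$ to $z_2$,
contradicting primitivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:22}]
Now $\omega_\infty$ has a double zero at $z=0$, so the coefficient of $1/W^2$
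in $(\alpha_1-r\alpha_2)/\xi$ vanishes too. By \eqref{eq:forms} this says
$(s^2-2)\sin\psi\cos\psi=r\sin\theta\cos\theta$. In view of \eqref{eq:rs} we
obtain
\begin{equation}\label{eq:22}
(s^2-2)\cos\psi=s\cos\theta .
\end{equation}
Since $s\neq0$, Lemma~\ref{le:cover} implies that $\cos\psi\neq0$. In each of
the cases (a) and (b) of Proposition~\ref{prop:alt}, equation \eqref{eq:22}
becomes $(s^2-4)\cos\psi=0$, contradicting \eqref{eq:nondeg}.

In case (c) write \eqref{eq:22} as $s-2/s=\cos\theta/\cos\psi$. By
\eqref{eq:rs} we have $s=r\sin\theta/\sin\psi$ and
$-2/s=r^\sigma\sin\psi/\sin\theta$. So \eqref{eq:relation} holds,
contradicting Theorem~\ref{thm:relation}.
\end{proof}

\begin{thebibliography}{McM06b}

\bibitem[BF24]{BF24}
J.~Boulanger and S.~Freedman,
\emph{There are no primitive Teichm\"uller curves in $\mathrm{Prym}(2,2)$},
C. R. Math. Acad. Sci. Paris 362 (2024), 167--170.

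\bibitem[EFW18]{EFW18}
A.~Eskin, S.~Filip and A.~Wright,
\emph{The algebraic hull of the Kontsevich--Zorich cocycle},
Ann. of Math. 188 (2018), 281--313.

\bibitem[Fay73]{Fay73}
J.~Fay, \emph{Theta functions on Riemann surfaces},
Lecture Notes in Math. 352, Springer, 1973.

\bibitem[GJ00]{GJ00}
E.~Gutkin and C.~Judge,
\emph{Affine mappings of translation surfaces: geometry and arithmetic},
Duke Math. J. 103 (2000), 191--213.

\bibitem[HN17]{HN17}
X.~Hu and C.~Norton,
\emph{General variational formulas for Abelian differentials},
arXiv:1706.05366.

\bibitem[LM17]{LM17}
E.~Lanneau and M.~M\"oller,
\emph{Non-existence and finiteness results for Teichm\"uller curves in Prym
loci}, arXiv:1704.03210.

\bibitem[Lee26]{Lee26}
M.~Lee,
\emph{Complete classification of algebraically primitive Teichm\"uller curves
in $\Omega\mathcal M_g(g-1,g-1)^{\mathrm{hyp}}$}, arXiv:2609.24587.

\bibitem[McM03]{McM03}
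C.~McMullen, \emph{Teichm\"uller geodesics of infinite complexity},
Acta Math. 191 (2003), 191--223.

\bibitem[McM06a]{McM06a}
C.~McMullen, \emph{Prym varieties and Teichm\"uller curves},
Duke Math. J. 133 (2006), 569--590.

\bibitem[McM06b]{McM06b}
C.~McMullen,
\emph{Teichm\"uller curves in genus two: torsion divisors and ratios of
sines}, Invent. Math. 165 (2006), 651--672.

\bibitem[M\"ol06]{Mo06}
M.~M\"oller,
\emph{Periodic points on Veech surfaces and the Mordell--Weil group over a
Teichm\"uller curve}, Invent. Math. 165 (2006), 633--649.

\bibitem[Vee89]{Vee89}
W.~Veech,
\emph{Teichm\"uller curves in moduli space, Eisenstein series and an
application to triangular billiards}, Invent. Math. 97 (1989), 553--583.

\bibitem[Win22]{Win22}
K.~Winsor, \emph{Uniqueness of the Veech 14-gon}, arXiv:2210.09702.

\bibitem[Yam80]{Yam80}
A.~Yamada, \emph{Precise variational formulas for abelian differentials},
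Kodai Math. J. 3 (1980), 114--143.

\end{thebibliography}

\end{document}
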